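\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}

\title{Borcherds products of bounded weight and the rings of Hilbert modular forms for $\mathbb{Q}(\sqrt{p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F41, 11F55, 11B30}

\begin{document}

\begin{abstract} We prove that Eisenstein series and Borcherds products generate the graded ring of Hilbert modular forms for only finitely many real-quadratic fields of prime discriminant, and that they do not generate it for $\Q(\sqrt{41})$. This answers a question of Williams. The main step is to show that, over all of these fields at once, the holomorphic Borcherds products of bounded weight are products of pullbacks of finitely many forms.
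\end{abstract}

\maketitle

\section{Introduction}

This note is about how much of the graded ring $M_*(\Gamma_K)$ of Hilbert modular forms can be reached with Eisenstein series and Borcherds products. Here $\Gamma_K = SL_2(\OK)$ and $K = \Q(\sqrt p)$ for a prime $p \equiv 1\,(4)$. The ring was determined for $p=5$ by Gundlach \cite{Gu}. Borcherds products were then used to work it out for $p = 5,13,17$ by Mayer \cite{M} and for $p = 29,37$ by Williams \cite{W}. Williams asked whether Eisenstein series and Borcherds products always generate it, and reported calculations suggesting that they might fall short in weight $5$ when $p=41$. \\

We confirm this, and we show that they fall short for all but finitely many $p$. Let $\mathcal{R}_K$ be the algebra generated by the Eisenstein series for $\Gamma_K$ and by all holomorphic Borcherds products, of any weight and multiplier system. Nothing is assumed about the class number.

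\begin{thm}\label{main} (i) The symmetric parts of the forms in $\mathcal{R}_K \cap M_2(\Gamma_K)$ span a space of dimension $O(p \log^2 p)$. For large $p$, the codimension of $\mathcal{R}_K \cap M_2(\Gamma_K)$ in $M_2(\Gamma_K)$ is therefore at least $$\tfrac14 \zeta_K(-1) - O(p \log^2 p) \gg p^{3/2}.$$ In particular, $M_*(\Gamma_K) \subseteq \mathcal{R}_K$ holds for only finitely many $p$. \\
(ii) If $p = 41$, then $M_5(\Gamma_K)$ is not contained in $\mathcal{R}_K$.
\end{thm}

Part (i) requires control of all products of small weight. There are about $p/24$ linear conditions on the divisor of such a product, and one might expect no solutions at all for large $p$. But solutions always exist, because products in more variables (Igusa's form of weight $5$, for example) can be pulled back to every Hilbert modular surface. Our second theorem says that this is the only source of them. Let $U$ be the even unimodular lattice of signature $(1,1)$, and equip $\OK$ with the norm form.

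\begin{thm}\label{finite} For every $k$ there is a finite set $\mathcal{S}_k$ of holomorphic Borcherds products, on even lattices $U \oplus M_0$ of signatures $(2,n)$, with the following property. For every $p$, every holomorphic Borcherds product of weight at most $k$ for $\Q(\sqrt p)$ is a constant times a product of pullbacks of members of $\mathcal{S}_k$ along primitive embeddings $\OK \rightarrow M_0$. Up to constant multiples, the number of holomorphic products of weight $k>0$ is $O_k(p^{k - 1/2} \log p)$.
\end{thm}

This is an analogue of Mersmann's theorem \cite{Me,Bh}, conjectured by Zagier, that the holomorphic eta quotients of a given weight arise from finitely many by rescaling and multiplication. Finiteness theorems are known for lattices without obstructions (Bruinier, Ehlen and Freitag \cite{BEF}), and, in at least three variables, for products of singular weight and strongly reflective forms (Sun, Wang and Williams \cite{SWW}; Li and Wang \cite{LW}). In Theorem \ref{finite} the divisors are unrestricted. Moreover $U \oplus \OK$ contains no isotropic plane, so Jacobi forms and theta blocks are not available. \\

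Instead we study the input function as a function on $\Z/p\Z$. In section 3 we show that a bound on the weight forces it to be concentrated on about $\sqrt p$ points. It is also essentially its own Fourier transform, and in section 4 we use this to recover lattices from its support. That argument follows the plan of Green and Sanders' proof of the idempotent theorem \cite{GS}, with theta series in the place of subgroups. In weight two, a count then disposes of everything except pullbacks of singular weight products in six variables. These are treated in section 5 using results of Wang and Williams \cite{WW}. Section 6, on $\Q(\sqrt{41})$, depends only on section 2. Because section 4 uses compactness, we do not obtain an effective bound for the exceptional primes in Theorem \ref{main}.

\section{Borcherds products}

\textbf{2.1 Input functions.} Write $\e(x) = e^{2\pi i x}$ and $q = \e(\tau)$. Let $M = U \oplus M_0$ be an even lattice of signature $(2,n)$ with quadratic form $Q$, bilinear form $(\cdot,\cdot)$ and dual $M'$. An \textbf{input function} is a nearly-holomorphic modular form $$G = \sum_{\gamma \in M'/M} G_{\gamma} \ee_{\gamma}, \qquad G_\gamma = \sum_{m \in Q(\gamma) + \Z} c_G(m,\gamma) q^m,$$ of weight $1 - n/2$ for the Weil representation of $M$, with $c_G(m,\gamma) \in \Z$ for $m<0$. Its Borcherds product $\Psi_G$ (\cite{B}, theorem 13.3) has weight $c_G(0,0)/2$. If $\lambda \in M'$ is primitive of negative norm, then the order of $\Psi_G$ along $\lambda^{\perp}$ is $\mu_G(Q(\lambda),\lambda)$, where $$\mu_G(m,\gamma) = \sum_{t \ge 1} c_G(t^2 m, t \gamma).$$ Since $M$ splits $U$, every pair $(m,\gamma)$ comes from a primitive vector. So $\Psi_G$ is holomorphic exactly when $\mu_G(m,\gamma) \ge 0$ for all $m<0$. For $n \ge 3$, a nonconstant holomorphic modular form has weight at least the \textbf{singular weight} $n/2-1$, and in that weight its Fourier expansions are supported on isotropic vectors. \\

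\textbf{2.2 Hilbert modular products.} Hilbert modular forms correspond to $L = U \oplus \OK$. The group $A = L'/L$ has order $p$, and its Weil representation is given by $$\rho(T) \ee_{\gamma} = \e(Q(\gamma)) \ee_{\gamma}, \qquad \rho(S) \ee_{\gamma} = p^{-1/2} \sum_{\delta \in A} \e(-(\gamma,\delta)) \ee_{\delta}.$$ It factors through $SL_2(\Fp)$. It has no invariant vectors, since only the multiples of $\ee_0$ are fixed by $T$. An input function $F$ for $L$ is therefore determined by its principal part. By \cite{BB}, $F$ is equivalent to the scalar form $\sum_{\gamma} F_{\gamma}(p\tau)$ of level $\Gamma_0(p)$ and character $\chi = (\frac{\cdot}{p})$ that is used in \cite{W}. We set $\tilde c(n) = c_F(n/p,\gamma)$ and $\mu(n) = \sum_t \tilde c(-nt^2)$. In terms of the Hirzebruch-Zagier cycles $T_n$ and their primitive parts $T_n^*$, $$\mathrm{div}\, \Psi_F = \sum_n \tilde c(-n) T_n = \sum_n \mu(n) T_n^*,$$ where $n$ runs through the positive integers with $\chi(n) \ne -1$. \\

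The weight $k$ of $\Psi_F$ satisfies $k |L(-1,\chi)| = \sum_n \tilde c(-n) \sum_{d | n} d(\chi(d) + \chi(n/d))$, see \cite{BB}. M\"obius inversion turns this into \begin{equation}\label{weight} k\, |L(-1,\chi)| = \sum_n \mu(n) \sigma(n), \qquad \sigma(p^a n_0) = \sigma_a n_0 \prod_{\ell | n_0} \Big(1 + \frac{\chi(\ell)}{\ell}\Big) \quad (p \nmid n_0), \end{equation} where $\sigma_0 = 2$, $\sigma_1 = p + \chi(n_0)$ and $\sigma_a = p^a - p^{a-2}$ for $a \ge 2$. The letter $\ell$ always denotes a prime. Note that $|L(-1,\chi)| = 12 \zeta_K(-1) \asymp p^{3/2}$. \\

Suppose $\Psi_F$ has integral weight and trivial character. The swap $(\tau_1,\tau_2) \mapsto (\tau_2,\tau_1)$ is the reflection in the diagonal, so it multiplies $\Psi_F$ by $(-1)^{\mu(1)}$. We call $\Psi_F$ symmetric or antisymmetric accordingly. The fundamental unit $\varepsilon$ has norm $-1$, and the swap followed by $\mathrm{diag}(\varepsilon,\varepsilon^{-1})$ is the reflection in a component of $T_p$. Hence (compare \cite{W}, section 2.4) \begin{equation}\label{parity} k + \mu(1) + \mu(p) \equiv 0 \ (2). \end{equation}

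\textbf{2.3 Pullbacks.} Let $(P,\kappa)$ be a positive-definite even lattice of rank $r$, with an isomorphism of quadratic modules $P'/P \cong A \oplus B$ where $p \nmid |B|$. Let $\pi : P' \rightarrow A$ be the projection. Gluing $\OK$ to $P(-1)$ along $A$ gives an even lattice $M_0$ with $$M_0' = \{\nu + x : \; \nu \in \OK', \; x \in P', \; \pi x = \nu \bmod \OK\}$$ and with discriminant form $B(-1)$. Every primitive embedding of $\OK$ into an even lattice of signature $(1,1+r)$ and determinant prime to $p$ arises in this way. If $G$ is an input function for $U \oplus M_0$, then its \textbf{theta contraction} $H$, defined by $$H_{\gamma} = \sum_{x \in P', \; \pi x = \gamma} G_x \, q^{\kappa(x)},$$ is an input function for $L$. Here $G_x$ is the component at the image of $x$ in $B$. By \cite{Ma}, $\Psi_H$ is a constant multiple of the quasi-pullback of $\Psi_G$. If the minimum of $P$ is large enough in terms of $G$, then no divisor of $\Psi_G$ contains $\HH \times \HH$ and this is the ordinary pullback. \\

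\textbf{2.4 Integrality.} We will need all coefficients of the input function to be integers.

\begin{lem}\label{integral} Every Fourier coefficient of an input function $F$ for $L$ is an integer.
\end{lem}
\begin{proof} The coefficients are rational with bounded denominators by \cite{Mc}. If the claim fails, then there are a prime $\ell$ and a multiple $F^*$ of $F$ with integer coefficients such that $F^* \not\equiv 0 \, (\ell)$ but the principal part of $F^*$ is divisible by $\ell$.

Suppose $\ell \ne p$. The expansion of $F^*_{\gamma}$ at any cusp is a $\Z[1/p,\e(1/p)]$-linear combination of the components of $F^*$. Modulo a prime above $\ell$, each $F^*_{\gamma}$ is therefore a function without poles on the connected curve $X(p)$, and so a constant. This gives a nonzero invariant of the reduction of $\rho$, which is impossible for the same reason as in characteristic zero.

Suppose $\ell = p$ and put $f(\tau) = \sum_{\gamma} F^*_{\gamma}(p\tau)$. Then $f \not\equiv 0 \, (p)$ and $f(-1/p\tau) = \sqrt p\, F^*_0(\tau)$. The reduction of $Y_0(p)$ mod $p$ consists of two affine lines that meet at the supersingular points \cite{DR}. The regular function $f^2$ is zero on one line. On the other it has no pole at the cusp and is a nonzero constant. This is a contradiction.
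\end{proof}

\section{Input functions of products of bounded weight}

\textbf{3.1 Two lemmas on subsets of $\Fp$.} The \textbf{energy} $E(S)$ of $S \subseteq \Fp$ is the number of solutions of $x_0 + x_3 = x_1 + x_2$ in $S$. We use three standard facts from \cite{TV}, in which $R \ge 2$. If $E(S) \ge |S|^3/R$, then $S$ has a subset $X$ with $|X| \ge R^{-O(1)}|S|$ and $|X-X| \le R^{O(1)}|X|$ (Balog-Szemer\'edi-Gowers). Any bounded sum of copies of $\pm X$ then has size at most $R^{O(1)}|X|$ (Pl\"unnecke). If $|V + Z| \le R|Z|$, then $V$ is covered by at most $R$ translates of $Z-Z$ (Ruzsa). We write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{lem}\label{spectrum} Let $w$ be a function on $\Fp$ with $\sum |w| \le R$ and $\max |w| \le R/\sqrt p$. Suppose that $|\sum_y w(y) \e(xy/p)| \ge 1/R$ for all $x \in S$. Then $|S| \le R^4 \sqrt p$ and $E(S) \ge |S|^4/(R^8 \sqrt p)$.
\end{lem}
\begin{proof} The first claim is Parseval's identity. For the second, put $f(y) = \sum_{x \in S} \zeta_x \e(xy/p)$ with suitable $|\zeta_x| = 1$. H\"older's inequality gives $$|S|/R \le \sum |w||f| \le R^{3/4} \Big( R p^{-1/2} \sum |f|^4 \Big)^{1/4} \le R\, (\sqrt p\, E(S))^{1/4}. \qedhere$$
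\end{proof}

The next proof uses a device from the sum-product theorem of \cite{BKT}: the dilations that almost preserve a set of small doubling are almost closed under addition and multiplication.

\begin{lem}\label{squares} There is an absolute constant $C_0 \ge 1$ with the following property. Let $u \in \Fp^{\times}$, $R \ge 2$ and $\eta \ge 1/p$. Suppose that $\sqrt p/R \le |S| \le R \sqrt p$, that $E(S) \ge |S|^3/R$, and that $\|ux^2/p\| \le \eta$ for all $x \in S$. Then $R^{C_0} \ge 1/\eta$.
\end{lem}
\begin{proof} Let $J = \lfloor \min(1/16\eta, p^{1/10}) \rfloor$. We assume that $J$ exceeds a large power of $R$ and derive a contradiction.

Choose $X \subseteq S$ as above. It has at least $R^{-O(1)}|X|^3$ quadruples $x_0, x_0+h, x_0+h', x_0+h+h'$, and each of them satisfies $\|2uhh'/p\| \le 4\eta$. After translating $X$ by a suitable $-x_0$, this inequality holds for $R^{-O(1)}|X|^2$ pairs $h,h' \in X$. The Fej\'er kernel of length $J$ is nonnegative and is $\gg J$ on $[-4\eta,4\eta]$, so $$\sum_{0<j<J} \Big| \sum_{h,h' \in X} \e(2ujhh'/p) \Big| \ge R^{-O(1)} J |X|^2.$$ Apply Cauchy-Schwarz in $h'$ and extend $h'$ over $\Fp$. This gives $\sum_{j,j'} |jX \cap j'X| \ge R^{-O(1)} J^2 |X|$, where $jX$ is the dilate. Hence there are an integer $j_0$ with $R^{-O(1)}J \le j_0 < J$ and a set $I \subseteq [1,J]$ of at least $R^{-O(1)}J$ integers such that $|jX \cap j_0X| \ge R^{-O(1)}|X|$ for $j \in I$.

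Put $D = X-X$, and let $N(\lambda)$ be the least number of translates of $D$ that cover $\lambda D$. Since $D+D$ is covered by $R^{O(1)}$ translates of $D$, $$N(\lambda \lambda') \le N(\lambda)N(\lambda'), \qquad N(\lambda \pm \lambda') \le R^{O(1)} N(\lambda) N(\lambda').$$ Ruzsa's lemma with $Z = \lambda X \cap X$ shows that $N(\lambda) \le R^{O(1)}$ for $\lambda = j/j_0$, $j \in I$. The difference of two close elements of $I$, divided by $j_0$, is a rational number $\beta$ with $0 < \beta \le R^{O(1)}/J$ and $N(\beta) \le R^{O(1)}$. We thin out $I$ until its gaps exceed $2\beta J$, which costs a factor $R^{O(1)}$.

Let $t$ be maximal with $2J^t < p$. The numbers $\lambda = \sum_{i=1}^{t} (j_i/j_0) \beta^{i-1}$ with $j_i \in I$ are distinct. They have denominator $j_0^t$ and numerators between $0$ and $p$, so they remain distinct in $\Fp$. There are $|I|^t \ge p^{4/5}$ of them, and each satisfies $|D + \lambda D| \le R^{O(t)} \sqrt p \le p^{3/5}$. On the other hand, on average over these $\lambda$ the equation $x_1 - x_2 = \lambda(x_3-x_4)$ has at most $|D|^2 + p^{-4/5}|D|^4$ solutions in $D$. So $|D + \lambda D| \ge p^{4/5}/2$ for one of them, a contradiction.
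\end{proof}

\textbf{3.2 The principal part.} Formula \eqref{weight} bounds the principal part of $F$ only up to a product over small primes, which can be arbitrarily small. The following proposition removes that factor.

\begin{prop}\label{principal} Suppose $\Psi_F$ is holomorphic of weight at most $k$. Then $F$ has a pole of order $O_k(1)$, and its principal part has $O_k(\sqrt p)$ nonzero coefficients, each of size $O_k(1)$.
\end{prop}
\begin{proof} By \eqref{weight} there are finitely many such $F$ for each $p$, so we may assume that $p$ is large. Put $\alpha = 1/(4C_0)$. Let $\mm$ be the measure that gives the pair $(m,\delta)$, $m>0$, the mass $p^{-1/2} m |c_F(-m,\delta)|$, and define $$h(m) = \prod_{\ell | pm, \; \ell \ne p} (1 + \ell^{-1+2\alpha}), \qquad Y = 2 + \int h \, d\mm.$$ We have $|\tilde c(-n)| \le \sum_t \mu(nt^2)$ and $\sigma(n) \gg n/h(n/p)$, and $\sum_t h(t) t^{-2}$ is bounded. So \eqref{weight} implies \begin{equation}\label{inverse} \int h^{-1} d\mm \ll k. \end{equation} In particular $m \le p$ on the support of $\mm$, and $Y = p^{o(1)}$. We will bound everything by powers of $Y$ and then bound $Y$. Below, $C$ denotes absolute constants. \\

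Step 1: the size of the coefficients. Let $n>0$ with $n \equiv -Q(\gamma)$. Pair $F$ with the weight two Poincar\'e series of index $(n,\gamma)$ for $\bar\rho$. The result is a form of weight two and level one, so its constant term vanishes. The Fourier expansion of the Poincar\'e series (\cite{Br}, section 1.2; in weight two it is obtained by Hecke's trick as in \cite{Z}) gives \begin{equation}\label{petersson} c_F(-n,\gamma) = \sum_{c \ge 1} t_c(n,\gamma), \qquad t_c(n,\gamma) = \frac{8\pi^2}{c^2} \sum_{m>0,\,\delta} m\, c_F(-m,\delta)\, K_c \, \mathcal{J}\Big(\frac{4\pi \sqrt{mn}}{c}\Big). \end{equation} Here $\mathcal{J}(z) = J_1(z)/z$ and $$K_c = \sum_{d \in (\Z/c)^{\times}} \rho\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)_{\gamma\delta} \e\Big(\frac{na+md}{c}\Big).$$ The functions $\mathcal{J}(z)$, $z\mathcal{J}'(z)$ and $\mathcal{J}'(z)/z$ are bounded.

If $p \nmid c$, then the matrix entry is $\chi(c) p^{-1/2} \e(\bar c (aQ(\gamma) - (\gamma,\delta) + dQ(\delta)))$ with $c \bar c \equiv 1 \, (p)$. Therefore \begin{equation}\label{kloosterman} K_c = \chi(c) p^{-1/2} \e(-\bar c(\gamma,\delta)) \, \mathrm{Kl}(\bar p \cdot pn, \bar p \cdot pm; c), \end{equation} where $\mathrm{Kl}$ is the classical Kloosterman sum and $p \bar p \equiv 1 \, (c)$. If $c = p^j c_0$ with $j \ge 1$ and $p \nmid c_0$, choose $ad \equiv 1 \, (pc)$, so that the matrix entry depends only on $d$ mod $p$. Then $K_c$ is $1/p$ times a sum over $d$ mod $pc$, and we estimate its factor at $p$ trivially. For all $j \ge 0$, Weil's bound yields $$c^{-2}|K_c| \le p^{-1/2} p^{-j/2}\, \sigma_0(c_0) \gcd(pm,c_0)^{1/2} c_0^{-3/2},$$ where $\sigma_0(c_0)$ now denotes the number of divisors. Summing over $c$ as an Euler product, we obtain numbers $b_c$, independent of $(n,\gamma)$, that bound the sum defining $t_c$ with absolute values inside and with $\mathcal{J}$ omitted, and that satisfy $$\sum_c c^{\alpha} b_c \ll Y.$$ In particular $c_F(-n,\gamma) \ll Y$. \\

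Step 2: the order of the pole. Let $n$ be the largest number with $c_F(-n,\gamma) \ne 0$ for some $\gamma$. Assume $n \ge 1$, and put $Z = \lfloor n^{1/5} \rfloor$. For an integer $j \ge 0$, let $T_c(j)$ be $t_c(n+j,\gamma)$ with $n+j$ replaced by $n$ inside $\mathcal{J}$. This changes it by $O(b_c j/n)$. We can write $T_c(j) = \sum_{a \in (\Z/c)^{\times}} \beta_{a/c}\, \e(aj/c)$, and $|\beta_{a/c}| \le \max |T_c| \le b_c$.

By maximality of $n$, we have $\sum_{c \le Z} T_c(j) \ll YZ^{-\alpha}$ for $1 \le j \le Z^4$. Average this against $\e(-aj/c)$. The frequencies are $Z^{-2}$ apart, so $\beta_{a/c} \ll YZ^{-\alpha}$ for all $c \le Z$. Now take $j=0$ and split the sum at $c = Z^{\alpha/3}$. Since $c_F(-n,\gamma)$ is a nonzero integer, $$1 \le \Big|\sum_c T_c(0)\Big| \ll Z^{2\alpha/3} \cdot YZ^{-\alpha} + YZ^{-\alpha^2/3}.$$ Hence $n \le Y^C$. \\

Step 3: divisibility. For $d$ prime to $p$, let $S_d$ be the set of $\gamma$ for which $c_F(-n,\gamma) \ne 0$ for some $n>0$ with $d | pn$. For such a pair $(n,\gamma)$, some $c \le Y^C$ has $|t_c(n,\gamma)| \ge Y^{-C}$. We pass to a subset $S \subseteq S_d$ of proportion at least $Y^{-C}$ on which $c$ and $pn$ mod $c$ are constant and $n$ lies in a sufficiently short interval. By \eqref{petersson} and \eqref{kloosterman}, a single function $w$ with $\sum |w| \le Y^C$ and $\max |w| \le Y^C/\sqrt p$ then satisfies $$\Big| \sum_{\delta} w(\delta) \e(-\bar c(\gamma,\delta)) \Big| \ge Y^{-C} \quad \text{for all } \gamma \in S.$$ Write $|S| = s\sqrt p$. Lemma \ref{spectrum} gives $s \le Y^C$ and $E(S) \ge sY^{-C}|S|^3$. If $d \bar d \equiv 1 \, (p)$, then $\bar d Q(\gamma) \equiv -n/d$ mod $1$, so $\|\bar d Q(\gamma)\| \le Y^C/d$ on $S$. Lemma \ref{squares} now shows that $$|S_d| \le Y^C d^{-4\alpha} \sqrt p, \qquad \mm\{(m,\delta) : d | pm\} \le Y^C d^{-4\alpha}.$$

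Step 4: the bound for $Y$. Expand $h^s$ as a sum over squarefree divisors. For every $s \ge 1$, step 3 gives $$\int h^s d\mm \le Y^C \prod_{\ell} \big(1 + O_s(\ell^{-1-2\alpha})\big) \ll_s Y^C,$$ with $C$ independent of $s$. H\"older's inequality and \eqref{inverse} imply $Y \ll_{k,s} Y^{2C/(s+1)}$. Taking $s = 4C$ gives $Y \ll_k 1$. The claims follow from steps 1 and 2 and from step 3 with $d=1$.
\end{proof}

\textbf{3.3 Sparse sequences.} From here to the end of section 4, $p$ runs through a sequence of primes tending to infinity, and we pass to subsequences freely. Objects depend on $p$ unless they are called fixed; implied constants do not. A sequence $F$ of input functions is \textbf{sparse} if its pole orders are at most a fixed integer $m_0$ and $$\sum_{m,\gamma} |c_F(m,\gamma)| e^{-2\pi m y} \ll_y \sqrt p \quad \text{for every } y>0.$$

\begin{lem}\label{sparse} The input functions of holomorphic products of bounded weight form a sparse sequence.
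\end{lem}
\begin{proof} Let $\varphi(y)$ be a smooth function that is $0$ for $y \le 1$ and $1$ for $y \ge 2$. On the standard fundamental domain, subtract from $F$ its principal part multiplied by $\varphi$. The difference extends to a smooth, bounded, $\rho$-equivariant function. By Proposition \ref{principal} its Laplacian has $L^2$-norm $O(p^{1/4})$. Since $\rho$ has no invariants, Selberg's bound $\lambda_1 \ge 3/16$ for $\Gamma(p)$ \cite{S} shows that the difference itself has $L^2$-norm $O(p^{1/4})$. The same then holds for $F$ on the part $y \le 3$ of the fundamental domain.

The form $f = \Delta^{m_0+1}F$ is a cusp form of weight $w = 12(m_0+1)$. The mean value inequality and the maximum principle give $y^w \sum_{\gamma}|f_{\gamma}(\tau)|^2 \ll \sqrt p$ on $\HH$. By Parseval's identity, $\sum |c_f(m,\gamma)|^2 e^{-4\pi m y} \ll_y \sqrt p$. The coefficients are integers by Lemma \ref{integral}, so the squares can be dropped. Dividing by $\Delta^{m_0+1}$ proves the claim.
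\end{proof}

Let $F$ be sparse. The transformation law \begin{equation}\label{fourier} F_{\gamma}(\tau) = p^{-1/2} \sum_{\delta} F_{\delta}(-1/\tau)\, \e((\gamma,\delta)) \end{equation} writes $\gamma \mapsto F_{\gamma}(\tau)$ as a combination of characters whose coefficients have bounded absolute sum. In particular $F_{\gamma}(\tau)$ is bounded, locally uniformly in $\tau$. It follows that $$\|F\|^2 = p^{-1/2} \sum_{m,\gamma} |c_F(m,\gamma)|^2 (e^{-\pi m} + e^{-2\pi m})$$ is bounded. We also have \begin{equation}\label{gap} \|F\| \ge 1 \quad \text{if } F \ne 0. \end{equation} Indeed, $F$ has a nonzero coefficient with $m<0$, so $|F_{\gamma}(x+i)| \ge 1$ for some $\gamma$ and some $|x| \le 1/2$. At that point the right side of \eqref{fourier} is at most $\|F\|^2$ in absolute value, by integrality.

\section{Sparse sequences and theta contractions}

\textbf{4.1 Charts.} A \textbf{chart} $(\Lambda,\pi,\kappa)$ of fixed rank $r \ge 1$ consists of the following data:
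\begin{itemize}
\item lattices $\Lambda \subseteq \R^r$ of covolume $\asymp p^{-1/2}$ whose covering radii tend to $0$;
\item surjective homomorphisms $\pi : \Lambda \rightarrow A$;
\item quadratic forms $\kappa$ on $\R^r$ that converge to a nondegenerate form $\kappa_{\infty}$ and satisfy $\kappa(x) \equiv Q(\pi x)$ mod $1$ on $\Lambda$.
\end{itemize}
We write $\kappa(x,y)$ for the bilinear form. For functions on $\Lambda$, the notation $u \approx v$ means that $\sum_{|x| \le R} |u(x)-v(x)|^2 = o(\sqrt p)$ for every fixed $R$. We say that $u$ has \textbf{positive mass} if $\sum_{|x| \le R} |u(x)|^2 \gg \sqrt p$ for some fixed $R$.

\begin{lem}\label{chart} If $F$ is sparse and nonzero, then there are a chart, an element $a \in A$ and a fixed $\tau$ such that $x \mapsto F_{a + \pi x}(\tau)$ has positive mass.
\end{lem}
\begin{proof} By \eqref{gap}, Parseval's identity and equicontinuity, there is a fixed $\tau$ such that $u(\gamma) = F_{\gamma}(\tau)$ satisfies $\sum |u|^2 \gg \sqrt p$. Since $u$ is bounded and $\sum |u| \ll \sqrt p$, the set $S$ on which $|u|$ exceeds a small constant has size $\asymp \sqrt p$. By \eqref{fourier} and Lemma \ref{spectrum}, $E(S) \gg |S|^3$.

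Freiman's theorem \cite{GR} says that a set of bounded doubling lies in a coset progression of bounded rank and comparable size. The subgroup involved must be trivial here. Together with the Balog-Szemer\'edi-Gowers theorem, this gives a homomorphism $\pi : \Z^r \rightarrow A$ and a box $\Pi$ with sides $N_1,...,N_r$ such that $\prod N_i \asymp \sqrt p$ and $a + \pi(\Pi)$ contains $\gg \sqrt p$ points of $S$. By freezing coordinates we may assume that all $N_i \rightarrow \infty$. Let $g_i \in A$ be the images of the basis vectors.

The function $\e(Q(\gamma))|u(\gamma)|^2 = F_{\gamma}(\tau+1) \overline{F_{\gamma}(\tau)}$ is a combination of characters with bounded coefficient sum. Multiply it by $\e(-Q(\gamma))$ and sum over $\gamma = a + \pi x$, $x \in \Pi$. We find some $\delta \in A$ with $$\Big| \sum_{x \in \Pi} \e\big((\delta,\pi x) - Q(\pi x)\big) \Big| \gg |\Pi|.$$ The square of this sum is $\ll \sum_{h \in \Pi - \Pi} \prod_i \min(N_i, \|(\pi h,g_i)\|^{-1})$. So $\|(\pi h, g_i)\| \ll 1/N_i$ for a positive proportion of the $h$. Fix all coordinates of $h$ but one and apply Vinogradov's lemma (\cite{GT}, lemma 3.2). This gives a fixed $N$ with $\|N(g_i,g_j)\| \ll 1/(N_iN_j)$ for all $i,j$. After restricting to a suitable residue class mod $2N$, we can therefore lift $Q \circ \pi$ to a rational quadratic form $\kappa$ that is bounded on $\Pi$.

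Give $\R^r$ the norm $(\sum x_i^2/N_i^2)^{1/2}$. The map $\pi$ is onto and $A$ is nondegenerate, so $\pi$ kills the integral vectors in the radical of $\kappa$. Divide by the radical, use the quotient norm, and let $\Lambda$ be the image of $\Z^r$. It is generated by vectors of length $o(1)$, and a bounded ball contains $\gg \sqrt p$ of its points. So its covolume $V$ is $O(p^{-1/2})$. The lattice $P = \ker \pi$ is even and has index $p$ in $\Lambda \subseteq P'$. Hence $$p \le |P'/P| = p^2 V^2 |\det \kappa|,$$ where $\det \kappa$ is the Gram determinant of an orthonormal basis. As $\kappa$ is bounded, this forces $V \asymp p^{-1/2}$ and $|\det \kappa| \gg 1$.
\end{proof}

\textbf{4.2 Rigidity.} On any chart, integrality forces $F$ to look like a Gaussian. We choose bases $\Lambda \cong \Z^r$ and so regard $\Lambda$ as a subgroup of $\widehat\Z^r$. An \textbf{integral series} is a holomorphic function $\sum_{m \ge -m_0} c(m) q^m$ on $\HH$ with $c(m) \in \Z$ and with exponents in a single class of $\R/\Z$.

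\begin{lem}\label{rigid} Let $F$ be sparse, let $(\Lambda,\pi,\kappa)$ be a chart and let $a \in A$. \\
(i) Suppose $F_{a+\pi x}(\tau)$ has positive mass for some fixed $\tau$. Then $\kappa_{\infty}$ is positive-definite, and there are a fixed $N \ge 1$ and a bounded $y \in \R^r$ with $N(a,\pi x) \equiv \kappa(y,x)$ mod $1$ on $\Lambda$. \\
(ii) Suppose $(a,\pi x) \equiv \kappa(y,x)$ on $\Lambda$, where $y \rightarrow 0$. Then there is a fixed continuous family $g_x$, $x \in \widehat\Z^r$, of integral series such that $F_{a+\pi x}(\tau) \approx g_x(\tau) q^{\kappa(x)}$ for every $\tau$.
\end{lem}
\begin{proof} We will use the following observation twice.

$(*)$ A character $\xi : \Lambda \rightarrow \R/\Z$ that tends to zero uniformly on the unit ball lifts to a real linear form of norm $o(1)$.

To see this, take a reduced basis $v_i$. The multiples of $v_i$ in the unit ball show that $\|\xi(v_i)\| = o(|v_i|)$, and the coordinates of any $x$ satisfy $|x_i||v_i| \ll |x|$. \\

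Step 1: passing to a limit. Let $\tau$ lie in a countable dense subset of $\HH$ (including the given point in case (i)), and let $R \in \mathbb{N}$. Choose $R^{r+1}$ terms of \eqref{fourier} independently at random, with probabilities proportional to their sizes. This is Maurey's method. It produces a combination of $R^{r+1}$ characters of $\Lambda$, with coefficient sum $O_{\tau}(1)$, that approximates $F_{a+\pi x}(\tau)$ on $|x| \le R$ with total square error $O_{\tau}(\sqrt p/R)$. List the characters that are used for all $\tau$ and $R$ as $\xi_1,\xi_2,...$, put $\xi_0(x) = (a,\pi x)$, and define $$\iota : \Lambda \longrightarrow \Omega = \R^r \times \widehat\Z^r \times (\R/\Z)^{\mathbb{N}_0}, \qquad x \mapsto (x,x,\xi_0(x),\xi_1(x),...).$$ We denote the $\R^r$-coordinate of $z \in \Omega$ by $z_{\infty}$ and the $\xi_0$-coordinate by $z_0$.

Along a subsequence, the coefficients of all our approximations converge, $Q(a)$ converges to some $\theta$ mod $1$, and the measures $p^{-1/2} \sum_x \delta_{\iota(x)}$ converge vaguely. The limit measure projects to a Haar measure on $\R^r \times \widehat\Z^r$. It is invariant under translation by every limit point of a sequence $\iota(x)$, and in particular by every point of its own support. So it is a Haar measure on a closed subgroup $\GG \subseteq \Omega$, which consists of exactly these limit points.

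For each $\tau$, the approximations become trigonometric polynomials on $\GG$ that converge locally in $L^2$ as $R \rightarrow \infty$. They are Fourier transforms of measures of bounded norm. By weak-$*$ compactness the same is true of their limit, which is therefore a \emph{continuous} function $\Phi(\tau,z)$ of $z \in \GG$. After extending it continuously to $\Omega$ we have $F_{a+\pi x}(\tau) \approx \Phi(\tau,\iota(x))$.

Every neighborhood of $z \in \GG$ has positive measure. So there is a sequence $x$ with $\iota(x) \rightarrow z$ and $F_{a+\pi x}(\tau) \rightarrow \Phi(\tau,z)$ for all $\tau$ in our dense set. By Vitali's theorem all of this extends to every $\tau \in \HH$, and $\Phi(\cdot,z)$ is an integral series that depends continuously on $z$. Its exponents are congruent to $\theta + \kappa_{\infty}(z_{\infty}) + z_0$. \\

Step 2: proof of (i). Let $\widetilde\GG$ be the group of pairs $(z,s)$ where $z \in \GG$ and $s \in \R$ lifts $z_0$. The coefficient of $\Phi(\cdot,z)$ at the exponent $\theta + \kappa_{\infty}(z_{\infty}) + s$ is a continuous integer-valued function on $\widetilde\GG$. It is therefore constant on the cosets of the identity component $\widetilde\GG^0$.

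The homomorphism $(z,s) \mapsto (z_{\infty},s)$ is proper. So its image $V \subseteq \R^{r+1}$ is closed, and it maps $\widetilde\GG^0$ onto the vector space $V^0$, which in turn projects onto $\R^r$. Since $\Phi \ne 0$ and all exponents are at least $-m_0$, the function $\kappa_{\infty}(x) + s$ is bounded below on a coset of $V^0$. This is only possible if $V^0$ is the graph of a linear form $l$ and $\kappa_{\infty} \ge 0$. Thus $\kappa_{\infty}$ is positive-definite.

The values of $s - l(x)$ on $V$ form a discrete group containing $1$, say $N^{-1}\Z$. So the character $N(\xi_0 - l)$ of $\Lambda$ tends to zero uniformly on bounded sets. Now (i) follows from $(*)$. \\

Step 3: proof of (ii). Here $z_0 = 0$ on $\GG$. By the same continuity argument, $\Phi(\tau,z) q^{-\kappa_{\infty}(z_{\infty})}$ is constant on the cosets of $\GG^0$, and $\GG^0$ projects onto $\R^r$. It remains to show that the surjection $\GG/\GG^0 \rightarrow \widehat\Z^r$ is injective.

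The group $\GG/\GG^0$ is compact and totally disconnected, so any character of it has some finite order $N$. Extend the character from $\GG$ to $\Omega$ and compose with $\iota$. This gives a character $\xi$ of $\Lambda$ such that $N\xi$ tends to zero uniformly on bounded sets. By $(*)$, $\xi$ tends to zero on bounded subsets of $N\Lambda$. Hence our character vanishes on every $z \in \GG$ whose $\widehat\Z^r$-coordinate is zero.
\end{proof}

\textbf{4.3 Splitting off a theta contraction.} Below, ``almost all $x$'' means all but $o(\sqrt p)$ of the vectors $x$ with $\kappa(x) \le R$, for every fixed $R$. We extend $\pi$ to a homomorphism on $N^{-1}P'$ whenever $p \nmid N$.

\begin{prop}\label{split} Let $F$ be sparse and nonzero. There are positive-definite even lattices $(P,\kappa)$ of fixed rank $r \ge 1$, with minima tending to infinity and with $P'/P \cong A \oplus B$ for a fixed $B$, and there is a fixed form $G \ne 0$ of weight $-r/2$ for $B(-1)$ with integer coefficients, such that the theta contraction $H$ of $G$ has the following properties. \\
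(i) For all fixed $N$ and $m_1$, almost all $x \in N^{-1}P'$ satisfy $$c_F(m,\pi x) = c_H(m,\pi x) = c_G(m - \kappa(x),x) \quad \text{for all } m \le m_1,$$ where the right side is zero if $x \notin P'$. \\
(ii) $F-H$ is sparse, and $\|F-H\|^2 \le \|F\|^2 - 1 + o(1)$.
\end{prop}
\begin{proof} Take the chart and the element $a$ from Lemma \ref{chart}. By Lemma \ref{rigid}(i), $\kappa$ is positive-definite. The even lattice $P_1 = \ker \pi$ has determinant $\asymp p$, and $\Lambda/P_1 \cong A$ is the $p$-part of its discriminant form. Its minimum tends to infinity because the covering radius of $P_1' \supseteq \Lambda$ tends to zero. Put $P_N = NP_1$ and write $P_N'/P_N = A \oplus B_N$, so that $B_N = P_N'/N\Lambda$. For fixed $N$ and large $p$, the map $\pi$ is injective on bounded subsets of $P_N'$.

The vector $y$ in Lemma \ref{rigid}(i) lies in $P_1'$ and satisfies $\pi y = Na$. Thus $a = \pi(y/N)$, and $F_{\pi x}(\tau)$ has positive mass on some $P_N'$. \\

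Identify $\Lambda$ with $\Z^r$ and assume that the Gram matrices converge $\ell$-adically for every $\ell$. The limit is a quadratic form on the finite adelic space $\mathbb{V} = \widehat\Z^r \otimes \Q$. Let $\mathbb{V}_N$ be the dual of $N\widehat\Z^r$. For fixed $N$ and large $p$ we have $P_N' = \Q^r \cap \mathbb{V}_N$ and $B_N = \mathbb{V}_N/N\widehat\Z^r$.

Each coset of $N\Lambda$ in $P_N'$ has a representative $x_0 \rightarrow 0$, and $(\pi x_0,\pi x) \equiv \kappa(x_0,x)$ for $x \in N\Lambda$. So Lemma \ref{rigid}(ii) applies to the chart $N\Lambda$ with $a = \pi x_0$. We obtain a continuous family $g_x$, $x \in \mathbb{V}$, of integral series, not identically zero, with \begin{equation}\label{model} F_{\pi x}(\tau) \approx g_x(\tau) q^{\kappa(x)} \quad \text{on every } P_N'. \end{equation} Sum the absolute values over the unit ball. Since $\pi$ is injective there and $F$ is sparse, the integrals of $|g_x(\tau)|$ over $\mathbb{V}_N$ are bounded independently of $N$. Hence $g_x(\tau)$ is integrable over $\mathbb{V}$. \\

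For $\beta \in B_N$, let $G^N_{\beta}$ be the average of $g_x$ over $x \in \beta$. Let $\Theta_{\gamma,\beta}$ be the components of the theta series of $P_N$. By \eqref{model} and the Gaussian integral, there is a constant $C_N > 0$ with $$G^N_{\beta}(\tau) = C_N \lim_{p \rightarrow \infty} p^{-1/2} \, \mathrm{im}(\tau)^{r/2} \sum_{\gamma \in A} F_{\gamma}(\tau) \overline{\Theta_{\gamma,\beta}(\tau)}.$$ Since $\rho$ is unitary, the right side transforms with weight $-r/2$ and the Weil representation of $B_N(-1)$. So $G^N$ is a nearly-holomorphic form of that type.

Let $N$ tend to infinity through multiples in the transformation law of $G^N$ under $S$. This shows that $x \mapsto g_x(-1/\tau)$ is a scalar multiple of the Fourier transform of the integrable function $x \mapsto g_x(\tau)$. By the Riemann-Lebesgue lemma, $g_x \rightarrow 0$ as $x \rightarrow \infty$ in $\mathbb{V}$. The coefficients are integers, so the principal part of $g_x$ has compact support and is locally constant. Choose $N$ such that it is supported on $\mathbb{V}_N$ and invariant under $N\widehat\Z^r$.

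For a multiple $N'$ of $N$, the module $B_N$ is a subquotient of $B_{N'}$ by an isotropic subgroup, and $G^N$ induces a form for $B_{N'}(-1)$. That form has the same principal part as $G^{N'}$. The weight is negative, so the two are equal. Therefore $g_x = G^N_x$ on $\mathbb{V}_N$ and $g_x = 0$ elsewhere. In particular $G^N$ is nonzero and has integer coefficients. \\

Take $P = P_N$, $B = B_N$ and $G = G^N$. The contraction $H$ is sparse. The vectors with $\kappa(x) > R$ contribute at most $\eta(R)\sqrt p$ to $\sum_{\gamma}|H_{\gamma}(\tau)|$, where $\eta(R) \rightarrow 0$, and $\pi$ is injective on the others. So $H$ also satisfies \eqref{model}. Taking Fourier coefficients and using integrality gives (i). It also follows that $F-H$ and $H$ are orthogonal up to $o(1)$ for the norm $\|\cdot\|$. Since $H \ne 0$, (ii) follows from \eqref{gap}.
\end{proof}

\textbf{4.4 Proof of Theorem \ref{finite}.} Call a sparse sequence $F$ \textbf{almost effective} if, for every fixed $\eta>0$, only $o(\sqrt p)$ pairs $(m,\gamma)$ with $m \le -\eta$ have $\mu_F(m,\gamma)<0$. Let $F$ be almost effective and nonzero, and take $G$ and $H$ from Proposition \ref{split}.

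We claim that $\Psi_G$ is holomorphic. Let $n<0$ and $\beta \in B$ index a coefficient of $G$. There are $\gg \sqrt p$ vectors $x \in P'$ above $\beta$ with $\kappa(x) \le |n|/2$. Apply Proposition \ref{split}(i) to the boundedly many relevant multiples $tx$. For almost all of these $x$ we obtain $\mu_F(n+\kappa(x),\pi x) = \mu_G(n,\beta)$. Hence $\mu_G(n,\beta) \ge 0$.

We also claim that $F-H$ is almost effective. Suppose $\mu_{F-H}(m,\gamma) \ne \mu_F(m,\gamma)$ with $m \le -\eta$. Then $c_H(t^2m,t\gamma) \ne 0$ for a bounded $t$, so $\gamma = \pi x$ for a bounded $x \in t^{-1}P'$. For almost all such $x$, Proposition \ref{split}(i) gives $\mu_{F-H}(m,\pi x) = 0$. \\

Now take any sequence of holomorphic products of weight at most $k$ with $p \rightarrow \infty$. The input functions are sparse by Lemma \ref{sparse}, and they are almost effective. We subtract theta contractions repeatedly. By Proposition \ref{split}(ii) we reach zero after finitely many steps. The lattices $M_0$ of section 2.3 that occur have bounded rank and determinant, so we may assume that they are fixed, together with the identifications of their discriminant forms. Thus, along a subsequence, our products are products of pullbacks of finitely many fixed holomorphic products.

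Enumerate all holomorphic products with integral input on all lattices $U \oplus M_0$. If the theorem were false, then for each $i$ there would be a product of weight at most $k$ that cannot be obtained from the first $i$ members of this list. Each $p$ contributes finitely many such products, and these are themselves in the list. So $p \rightarrow \infty$, which contradicts the previous paragraph. \\

It remains to count. Fix a nonconstant member of $\mathcal{S}_k$ on a lattice of signature $(2,2+r)$. For large $p$ only $r \ge 1$ can occur, and then the weight is at least $r/2$. A pullback is determined by the class of $P$, which lies in a single genus, and by one of boundedly many isomorphisms $P'/P \cong A \oplus B$. Automorphism groups have bounded order in bounded rank. So the mass formula bounds the number of pullbacks by \begin{equation}\label{count} O(p^{(r-1)/2}) \quad \text{if } r \ne 2, \qquad O(p^{1/2}\log p) \quad \text{if } r=2. \end{equation} A product of weight $k$ has factors with $r_1 + ... + r_s \le 2k$, and the stated bound follows. \qed

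\section{Forms of weight two}

\textbf{5.1 Products of singular weight.} Let $\Phi$ be a holomorphic Borcherds product of weight $2$ on a lattice $M = U \oplus M_0$ of signature $(2,6)$. This is the singular weight. We use two results of Wang and Williams (\cite{WW}, theorem 2.1 and lemma 3.1). First, if $\Phi$ vanishes on $\alpha^{\perp}$, then $\Phi$ changes sign under the reflection $s_{\alpha}$. Second, these reflections and the discriminant kernel of $M$ generate a group $\Gamma_{\Phi}$ in which $\Gamma_{\Phi} \cap O(M)$ has finite index.

Let $e_1,e_2$ be an isotropic basis of $U$ with $(e_1,e_2) = 1$. Write the Fourier expansion at the cusp $e_1$ as $\Phi(Z) = \sum a(\lambda) \e((\lambda,Z))$. Let $\mathcal{I}$ be the set of primitive isotropic vectors of $M_0'$ in the closure of the positive cone.

\begin{prop}\label{congruence} Suppose that $\varepsilon \in M_0$ satisfies $Q(\varepsilon) = -1$ and $(\varepsilon,M_0) = \Z$, and that $\Phi$ does not vanish identically on $\varepsilon^{\perp}$. Then there is an integer $N$ such that, for $\lambda \in \mathcal{I}$ and $t>0$, the coefficient $a(t\lambda)$ depends only on $t$ and on $\lambda$ mod $NM_0$.
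\end{prop}
\begin{proof} For $\lambda \in \mathcal{I}$, the series $f_{\lambda}(\tau) = \sum_{t \ge 0} a(t\lambda) q^t$ is the restriction of $\Phi$ to the boundary curve of the isotropic plane $\langle e_1,\lambda \rangle$. It is a modular form of weight $2$, and $$v(\lambda) = \lim_{\tau \rightarrow 0} \tau^2 f_{\lambda}(\tau)$$ is the constant term of $\Phi$ at the zero-dimensional cusp $\lambda$. The main point is to show that $v(\lambda) = 0$ forces $f_{\lambda} = 0$. \\

Step 1: $gM \subseteq M'$ for all $g \in \Gamma_{\Phi}$. Let $x,x' \in M$ have $Q(x) = Q(x') = -1$. Then $s_x s_{gx'}$ lies in $\Gamma_{\Phi}$. A power of it preserves $M$, so its trace $(x,gx')^2 + 4$ is an algebraic integer. Hence $(x,gx') \in \Z$. The claim follows because $M$ is spanned by such vectors, namely by $\varepsilon$, $\varepsilon+e_1$, $\varepsilon+e_2$ and $e_1 - (1+Q(w))e_2 + w$ for $w \in M_0$. \\

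Step 2: suppose that $f_{\lambda} \ne 0$ but $v(\lambda) = 0$. Consider the Fourier expansion of $\Phi$ at the cusp $z = \pm\lambda$, with the sign chosen to put $e_1$ in the closed positive cone. Its support consists of nonzero isotropic vectors in $z^{\perp}/z$, which is the sum of $U \otimes \Q$ and a negative-definite space. The support contains a smallest positive multiple $he_1$ of $e_1$. It also contains $he_2$, since $s_{e_1-e_2}$ lies in the discriminant kernel.

By Borcherds' product formula at $z$, for $Y$ in a Weyl chamber the Weyl vector is the unique vector of the support that minimizes $(\cdot,Y)$. Taking $Y$ near $e_1$ shows that $he_1$ is a Weyl vector, and so is $he_2$.

Suppose two adjacent chambers have different Weyl vectors. The terms that are minimal at a generic point of the wall are the Weyl monomial times the factors of the product that belong to the wall. They form a Laurent polynomial in one variable that is not a monomial. It has a zero, so $\Phi$ vanishes on some $\alpha^{\perp}$, where $\alpha \perp z$ projects to a normal vector of the wall. The two Weyl vectors are isotropic and differ by a multiple of that normal vector, so $s_{\alpha}$ exchanges them.

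It follows that every Weyl vector is of the form $h \cdot ge_1$ mod $z$ with $g \in \Gamma_{\Phi}$. By step 1, its two coordinates in $U$ are nonnegative integer multiples of $h$. So the only Weyl vectors that minimize $(\cdot,e_1+e_2)$ are $he_1$ and $he_2$, and they belong to adjacent chambers. Thus $\Phi$ vanishes on $\alpha^{\perp}$ for some $$\alpha = e_1 - e_2 + y, \qquad y \in \Q z.$$ Here $Q(\alpha) = -1$ and $s_{\alpha}(e_1) = e_2 - y$, so $y \in M_0'$ by step 1.

The vector $\alpha' = (y,\varepsilon)e_1 - e_2 + y + \varepsilon$ is primitive in $M'$ and has the same norm and class as $\alpha$. So $\Phi$ vanishes on its complement too. We compute $(\alpha,\alpha') = -1$, and therefore $\Phi$ vanishes on the complement of $$s_{\alpha}(\alpha') = \alpha' - \alpha = \varepsilon + ((y,\varepsilon)-1)e_1.$$ This vector and $\varepsilon$ are both primitive in $M'$, and they have the same norm and class. Hence $\Phi$ vanishes on $\varepsilon^{\perp}$, contrary to assumption. \\

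Step 3: $v(\lambda)$ depends only on $\lambda$ mod $NM$ for some $N$. The constant term is a function on the primitive isotropic vectors of $M'$ that is invariant under a subgroup of finite index in $O(M)$. Since $M$ has rank $8$ and Witt index $2$, that subgroup contains the image of a congruence subgroup of $\mathrm{Spin}(M)$ \cite{K}. Its local orbits are open, and at almost all primes there is only one. The stabilizer of an isotropic vector is an extension of a spin group of signature $(1,5)$ by a unipotent group, so it satisfies strong approximation. Locally equivalent vectors are therefore globally equivalent. \\

Finally let $\lambda_1 \equiv \lambda_2$ mod $NM_0$. If $v(\lambda_1) = v(\lambda_2)$ is zero, then $f_{\lambda_1} = f_{\lambda_2} = 0$ by step 2. Otherwise the product formula at $e_1$, in a Weyl chamber adjacent to $\lambda_i$, gives $$f_{\lambda_i} = C_i\, q^{h_i} \prod_{n \ge 1} (1-q^n)^{c_G(0,n\lambda_i)},$$ where $G$ is the input function. The quotient $f_{\lambda_1}/f_{\lambda_2}$ is a modular function and a multiple of a power of $q$, so it is constant. Comparing the values of $v$ shows that it equals $1$.
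\end{proof}

\begin{lem}\label{span} For $\Phi$ as in Proposition \ref{congruence}, the pullbacks of $\Phi$ along all primitive embeddings $\OK \rightarrow M_0$ span a space of dimension $O(p)$.
\end{lem}
\begin{proof} We may assume $p \nmid N \det M_0$. For a class $\xi \in M_0'/NM_0$, let $\vartheta_{\xi}(Z)$ be the sum of $\e((\lambda,Z))$ over the nonzero isotropic $\lambda \in \xi$ in the closed positive cone. Removing the condition of primitivity by M\"obius inversion, we can write $$\Phi(Z) = a(0) + \sum_{t>0} \sum_{\xi} b(t,\xi)\, \vartheta_{\xi}(tZ),$$ with numbers $b(t,\xi)$ that depend only on $\Phi$. It is enough to show that the pullbacks of each $\vartheta_{\xi}$ span a space of dimension $O(p)$.

Use the notation of section 2.3. At the primes different from $p$, the lattice $M_0$ is the direct sum of $\OK$ and $P(-1)$. So the condition $\nu + x \in \xi$ says three things: $\pi x = \nu$ mod $\OK$; the class of $\nu$ mod $N\OK'$ is prescribed; and the prime-to-$p$ part $\beta$ of the class of $x$ in $(NP)'/NP$ is prescribed. For $\nu$ in the prescribed class, the coefficient of the pullback at $\nu$ is therefore the coefficient of index $(\nu\nu',\nu)$ in $\sum_{\gamma \in A} \Theta_{\gamma,\beta}\,\ee_{\gamma}$, where $\Theta$ is the theta series of $NP$.

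This last series is a holomorphic form of weight $2$ for the restriction of $\rho$ to a principal congruence subgroup whose level depends only on $N$ and $M_0$. Such forms make up a space of dimension $O(\dim \rho) = O(p)$, and there are only $N^2$ possible classes for $\nu$.
\end{proof}

\textbf{5.2 Proof of Theorem \ref{main}(i).} Products of Borcherds products are Borcherds products. So $\mathcal{R}_K \cap M_2(\Gamma_K)$ is spanned by the Eisenstein series of weight $2$, one for each of the $O(\sqrt p)$ cusps, and by the Borcherds products of weight $2$ and trivial character. Each of those products is symmetric or antisymmetric. Let $\Psi$ be a symmetric one, and let $p$ be large.

By Theorem \ref{finite}, $\Psi$ is a product of $s$ pullbacks from lattices of signatures $(2,2+r_i)$, where $r_i \ge 1$ and $\sum r_i \le 4$. By \eqref{count} there are only $O(p\log^2p)$ possibilities for $\Psi$, unless $s=1$ and $r_1=4$. In that case $\Psi$ is the pullback of a form $\Phi \in \mathcal{S}_2$ of singular weight. The fundamental unit $\varepsilon \in \OK \subseteq M_0$ satisfies $Q(\varepsilon) = -1$ and $(\varepsilon,\OK) = \Z$. If $\Phi$ vanished on $\varepsilon^{\perp}$, then $\Phi$ and $\Psi$ would change sign under $s_{\varepsilon}$, and $\mu(p)$ would be odd. This contradicts \eqref{parity}, because $k$ and $\mu(1)$ are even. So Lemma \ref{span} applies to $\Phi$, and the first claim follows.

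By Hirzebruch's formulas (\cite{H}, sections 3 and 5), the arithmetic genus $\chi_K = 1 + \dim S_2(\Gamma_K)$ of the Hilbert modular surface is at least $\zeta_K(-1)/2$, and the quotient by the swap has arithmetic genus $\frac12(\chi_K - \lfloor \frac{p-29}{24} \rfloor)$. The holomorphic $2$-forms on that quotient are the antisymmetric cusp forms. So the symmetric cusp forms of weight $2$ have dimension at least $\zeta_K(-1)/4 - 1$, which proves the remaining claims. \qed

\section{Forms of weight five for $\mathbb{Q}(\sqrt{41})$}

Let $K = \Q(\sqrt{41})$, which has class number one and $|L(-1,\chi)| = 16$. Theorem \ref{main}(ii) follows from the next two lemmas.

\begin{lem} Every form in $\mathcal{R}_K \cap M_5(\Gamma_K)$ vanishes on $T_2$.
\end{lem}
\begin{proof} The Eisenstein series have even weight, so it is enough to consider a Borcherds product of odd weight $k \le 5$ and trivial character. Formula \eqref{weight} reads $8k = \sum \mu(n)\sigma(n)/2$. The integer $\sigma(n)/2$ is odd only for $n = 1,2,41,82$. Since $\sigma(82)/2 = 63 > 8k$, we have $\mu(82) = 0$. So $\mu(1)+\mu(2)+\mu(41)$ is even, and \eqref{parity} shows that $\mu(2)$ is odd.
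\end{proof}

\begin{lem} There is a form in $M_5(\Gamma_K)$ that does not vanish identically on $T_2$.
\end{lem}
\begin{proof} By \cite{BB}, the only obstruction to the existence of a product with given divisor is the plus space cusp form $$q - q^2 - q^4 + 2q^5 + 3q^8 - 5q^9 + ... \in S_2(\Gamma_0(41),\chi).$$ So the following holomorphic products exist. The last column is explained below.
$$\begin{array}{c|l|c|c} & \text{divisor} & \text{weight} & (t,s) \\ \hline \theta & T_1 + T_2 & 1/2 & (1/4,\,1) \\ \phi & T_1 + T_4 = 2T_1 + T_4^* & 1 & (1/2,\,3) \\ \psi & -T_1 + T_4 + T_5 = T_4^* + T_5 & 3/2 & (1/4,\,1) \\ \omega & 5T_1 + T_9 = 6T_1 + T_9^* & 3/2 & (5/4,\,8) \end{array}$$
Distinct branches of $T_m$ and $T_n$ can meet in $\HH \times \HH$ only if $4mn - x^2$ is a positive multiple of $41$ for some $x \in \Z$. This does not happen for $m \in \{1,2\}$ and $n \in \{1,2,4,5,9\}$.

For each of the four products, the leading Taylor coefficient along the diagonal therefore has no zeros in $\HH$. Its weight is $2k+2\mu(1)$, so its order at $\infty$ is $t = (k+\mu(1))/6$. Crossing the wall $y_1=y_2$ conjugates the Weyl vector and changes it by $s/\sqrt{41}$, where $s = \sum_d d\,\tilde c(-d^2)$. Hence the Weyl vector of the chamber adjacent to that wall on the side $y_1>y_2$ is $\frac t2 - \frac{s}{2\sqrt{41}}$. It lies in the codifferent exactly when $t \in \Z$ and $t \equiv s \, (2)$.

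The meromorphic forms $\phi\psi^3/\theta$ and $\phi\psi^2\omega/\theta$ have weight $5$, with $(t,s) = (1,5)$ and $(2,12)$. They are invariant under all translations. These normally generate $\Gamma_K$, so both forms have trivial character. In particular $\psi/\omega$ is a symmetric modular function. \\

Let $\lambda = \frac{7+\sqrt{41}}{2}$, so that $T_2$ is the orbit of the curve $(\lambda\tau,\lambda'\tau)$. The restriction of $\psi/\omega$ to this curve is a modular function for $\Gamma_0(2)$ without zeros or poles in $\HH$. It is invariant under the Atkin-Lehner involution (\cite{W}, section 2.3), so it has the same order at both cusps and must be a constant $C \ne 0$. It follows that $$f = \frac{\phi\,\psi^2\,(\psi - C\omega)}{\theta}$$ is holomorphic and lies in $M_5(\Gamma_K)$. It remains to see that $\psi/\omega - C$ has only a simple zero along $T_2$.

A totally positive integer $\frac{x+y\sqrt{41}}{2}$ of norm $n$ with $0 < y/x \le 1/7$ satisfies $2y^2 \le n$, and one checks that there is none with $n \in \{1,4,5,9\}$. So $(\lambda,\lambda')$ lies in the chambers of $\psi$ and $\omega$ that were considered above. There, $\psi/\omega$ has the leading term $\e(\nu\tau_1+\nu'\tau_2)$, up to a constant, where $\nu = \lambda'/\sqrt{41}$ is the difference of the Weyl vectors. Its logarithmic derivative in $\tau_1$ tends to $2\pi i\nu \ne 0$ as $\tau \rightarrow i\infty$ along the curve. The zero is therefore simple.
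\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} S. Bhattacharya. Finiteness of simple holomorphic eta quotients of a given weight. \emph{Adv. Math.} 308 (2017), 879--895.

\bibitem{B} R. Borcherds. Automorphic forms with singularities on Grassmannians. \emph{Invent. Math.} 132 (1998), 491--562.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao. A sum-product estimate in finite fields, and applications. \emph{Geom. Funct. Anal.} 14 (2004), 27--57.

\bibitem{Br} J. H. Bruinier. \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors.} Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{BB} J. H. Bruinier and M. Bundschuh. On Borcherds products associated with lattices of prime discriminant. \emph{Ramanujan J.} 7 (2003), 49--61.

\bibitem{BEF} J. H. Bruinier, S. Ehlen and E. Freitag. Lattices with many Borcherds products. \emph{Math. Comp.} 85 (2016), 1953--1981.

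\bibitem{DR} P. Deligne and M. Rapoport. Les sch\'emas de modules de courbes elliptiques. In Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{GR} B. Green and I. Ruzsa. Freiman's theorem in an arbitrary abelian group. \emph{J. London Math. Soc.} 75 (2007), 163--175.

\bibitem{GS} B. Green and T. Sanders. A quantitative version of the idempotent theorem in harmonic analysis. \emph{Ann. of Math.} 168 (2008), 1025--1054.

\bibitem{GT} B. Green and T. Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math.} 175 (2012), 465--540.

\bibitem{Gu} K.-B. Gundlach. Die Bestimmung der Funktionen zur Hilbertschen Modulgruppe des Zahlk\"orpers $\Q(\sqrt5)$. \emph{Math. Ann.} 152 (1963), 226--256.

\bibitem{H} F. Hirzebruch. Hilbert modular surfaces. \emph{Enseign. Math.} 19 (1973), 183--281.

\bibitem{K} M. Kneser. Normalteiler ganzzahliger Spingruppen. \emph{J. Reine Angew. Math.} 311/312 (1979), 191--214.

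\bibitem{LW} J. Li and H. Wang. Finiteness of strongly reflective modular forms. arXiv:2611.16819.

\bibitem{Ma} S. Ma. Quasi-pullback of Borcherds products. \emph{Bull. London Math. Soc.} 51 (2019), 1061--1078.

\bibitem{M} S. Mayer. \emph{Hilbert modular forms for the fields $\Q(\sqrt5)$, $\Q(\sqrt{13})$ and $\Q(\sqrt{17})$.} Dissertation, RWTH Aachen, 2007.

\bibitem{Mc} W. McGraw. The rationality of vector valued modular forms associated with the Weil representation. \emph{Math. Ann.} 326 (2003), 105--122.

\bibitem{Me} G. Mersmann. \emph{Holomorphe $\eta$-Produkte und nichtverschwindende ganze Modulformen f\"ur $\Gamma_0(N)$.} Diplomarbeit, Bonn, 1991.

\bibitem{S} A. Selberg. On the estimation of Fourier coefficients of modular forms. In Proc. Sympos. Pure Math. 8, Amer. Math. Soc., 1965, 1--15.

\bibitem{SWW} K. Sun, H. Wang and B. Williams. Singular automorphic products and BKM algebras. arXiv:2609.15658.

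\bibitem{TV} T. Tao and V. Vu. \emph{Additive combinatorics.} Cambridge University Press, 2006.

\bibitem{WW} H. Wang and B. Williams. On the non-existence of singular Borcherds products. arXiv:2301.13367.

\bibitem{W} B. Williams. The rings of Hilbert modular forms for $\Q(\sqrt{29})$ and $\Q(\sqrt{37})$. arXiv:1809.08623.

\bibitem{Z} D. Zagier. Modular forms associated to real quadratic fields. \emph{Invent. Math.} 30 (1975), 1--46.

\end{thebibliography}

\end{document}
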